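# The modular categories of types B, C and D from one rational function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova and Blanchet obtained seven series of pre-modular categories from the Kauffman polynomial and showed that four of them yield modular categories. We prove their theorem by a single induction, carried out at the root of unity. The new part of each tensor product has an endomorphism algebra generated by one operator, and a partial fraction expansion decomposes it. We also settle the splitting problem they left open in type D, and correct their statement at the parameters belonging to O(2).

## 1. The theorem

Let $\Bbbk$ be a field of characteristic $\ne2$. Let $\alpha,s\in\Bbbk^\times$, $q=s^2\neq1$ and $z=s-s^{-1}$. The Kauffman category $\mathcal K$ is the linear ribbon category of framed unoriented tangles modulo
$$g-g^{-1}=z(1-e),\qquad \theta_V=\alpha,\qquad \dim V=1+(\alpha-\alpha^{-1})/z .$$
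Here $V$ is the one-point object, $g$ the crossing, $e$ the cup-cap and $\theta$ the twist. Form $\mathcal C$ by dividing out the kernel of the trace pairing (the negligible morphisms) and adjoining direct sums and summands.

An object is *simple* if its endomorphism algebra is $\Bbbk$, and *transparent* if its double braiding with every object is the identity. A ribbon category is *pre-modular* if it is semisimple with finitely many simple objects. It is *modular* if, in addition, its Hopf link matrix $S$ is invertible. A *modularization* is a dominant ribbon functor to a modular category.

### Parameters

Fix $n,k\ge1$, a column type and a row type. We write $\lambda'$ for the transpose of a Young diagram $\lambda$.

| column type | $N$ | $\alpha$ | condition on $\lambda$ |
|---|---|---|---|
| $C$ | $2n+2$ | $-s^{N-1}$ | $\lambda'_1\le n$ |
| $B_\pm$ | $2n+1$ | $\pm s^{N-1}$ | $\lambda'_1+\lambda'_2\le N$ |
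| $D$ | $2n$ | $s^{N-1}$ | $\lambda'_1+\lambda'_2\le N$ |

| row type | $K$ | $\alpha$ | condition on $\lambda$ |
|---|---|---|---|
| $C$ | $2k+2$ | $s^{1-K}$ | $\lambda_1\le k$ |
| $B_\pm$ | $2k+1$ | $\pm s^{1-K}$ | $\lambda_1+\lambda_2\le K$ |
| $D$ | $2k$ | $-s^{1-K}$ | $\lambda_1+\lambda_2\le K$ |

We impose both equations for $\alpha$ and require $q$ to have order $l=N+K-2$. Thus $s^l$ is the product of the two signs. Since $s^l=-1$ for even $l$, the pairs $CD$, $DC$, $B_+B_+$ and $B_-B_-$ do not occur.

The substitution $s\mapsto-s^{-1}$ leaves $\mathcal C$ unchanged and exchanges the tables. This is level-rank duality. Up to it, the possible pairs are
$$CC,\quad CB_\pm,\quad B_+B_-,\quad B_\pm D,\quad DD .$$
These are the seven series $C^{n,k}$, $CB^{n,\pm k}$, $B^{n,-k}$, $BD^{\pm n,k}$, $D^{n,k}$ of [BB].

**We assume $N,K\ge3$.** The cases $N=2$ and $K=2$ are included in [BB], but pre-modularity is false for them. Section 7 proves this and recovers their modular categories.

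### The graph

The vertices of $\Gamma$ are the diagrams satisfying both conditions. Two are adjacent, $\lambda\sim\mu$, if they differ by one box. If neither type is $C$, add a vertex $*$ of size $|*|=l$, adjacent only to the hook $(K-1,1^{N-2})$.

Label the directed edges as follows. Adding a box of content $c$ (column minus row) has label $a(\lambda,\mu)=\alpha q^c$. The edge into $*$ has label $\alpha q^{K-1}=\alpha^{-1}$. Reversing an edge inverts its label.

Call $\emptyset,(1^N),(K),*$ *special* whenever they are vertices. Describe any other vertex by $i=\lambda'_1$, $j=\lambda_1$ and the diagram $\nu$ left after deleting the first row and column. The possible triples are given by
$$\nu'_1<i<N-\nu'_1,\qquad \nu_1<j<K-\nu_1,$$
with the upper bound replaced by $i\le n$, respectively $j\le k$, in type $C$.

So we have an involution $\tau_c:i\mapsto N-i$ unless the column type is $C$, and an involution $\tau_r:j\mapsto K-j$ unless the row type is $C$. They generate a group $T\cong1$, $\mathbb Z_2$ or $\mathbb Z_2^2$. The special vertices are leaves, one attached to each of the distinct vertices $t\square$, $t\in T$. Hence $T$ acts on all of $\Gamma$, and the special vertices form the free orbit $T\emptyset$. The action preserves labels, because $\alpha^2=q^{N-1}=q^{1-K}$. Each orbit contains exactly one element of
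$$R=\{\lambda:\lambda'_1\le n,\ \lambda_1\le k\}.$$
A diagram $\lambda\in R$ is fixed by $\tau_c$ when $2\lambda_1'=N$ and by $\tau_r$ when $2\lambda_1=K$. These involutions generate its stabilizer $T_\lambda$.

Put $\beta=\alpha q^{-n}$, which is $-s,\pm1,s^{-1}$ in column types $C,B_\pm,D$, and put $\sigma=\beta s$. Let $f(t)=\sigma^t-\sigma^{-t}$, except that $f=1$ in column type $D$. (In type $B$, choose a square root of $\sigma$; the choice will not matter.) For $\ell_i=\lambda_i-i+N/2$, define
$$\Delta(\lambda)=\prod_{i=1}^nf(\ell_i)\prod_{i<j\le n}\bigl(s^{2\ell_i}+s^{-2\ell_i}-s^{2\ell_j}-s^{-2\ell_j}\bigr).$$
For $\lambda\in R$, let $d(\lambda)$ be $\Delta(\lambda)/\Delta(\emptyset)$, doubled if $\tau_c\in T_\lambda$. Extend $d$ to $\Gamma$ by $T$-invariance.

### Statement

**Theorem.**

**(a)** $\mathcal C$ is pre-modular. Its simple objects $L_\lambda$ are indexed by $\Gamma$, with $\dim L_\lambda=d(\lambda)$ and $L_\lambda\otimes V\cong\bigoplus_{\mu\sim\lambda}L_\mu$.

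**(b)** The transparent simple objects are the $L_{t\emptyset}$, $t\in T$. They have dimension 1, and $L_{t\emptyset}\otimes L_\lambda\cong L_{t\lambda}$. The object for $\tau_c$ or $\tau_r$ has twist $-1$ if the corresponding type is $B_-$, and twist $1$ otherwise.

**(c)** In type $CC$, the category $\mathcal C$ is modular.

Now let $\Bbbk$ be algebraically closed of characteristic zero.

**(d)** $\mathcal C$ has a modularization $F$ if and only if neither type is $B_-$. Its simple objects are the summands of the $FL_\lambda$, $\lambda\in R$, and different $\lambda$ share no summand. According as $|T_\lambda|=1$, $2$ or $4$, the object $FL_\lambda$ is simple, a sum of two non-isomorphic simple objects of equal dimension, or a sum of two isomorphic simple objects.

**(e)** The Verlinde dimension of the modularization in genus $h$ is
$$(\varepsilon l)^{n(h-1)}\sum_{\lambda\in R}c_\lambda(h)\,\Delta(\lambda)^{2-2h}.$$
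Here $\varepsilon=1$ in column type $D$ and $\varepsilon=-1$ otherwise. The coefficient $c_\lambda(h)$ is $2$ if $T_\lambda=\langle\tau_c\rangle$, is $2^{2h-1}$ if $T_\lambda=\langle\tau_r\rangle$, and is $1$ otherwise.

The formula for $BD$ in [BB] is (e) for the level-rank partner $DB_+$.

### Earlier proofs, and what is new

Apart from the case $|T_\lambda|=4$, the theorem is due to Beliakova and Blanchet [BB], building on Wenzl [We] and Turaev–Wenzl [TW]. Their proof, together with its companion paper [BB2], has five stages:

1. Construct Young idempotents in the Hecke algebras.
2. Lift them to the generic Birman–Murakami–Wenzl (BMW) algebras and prove generic branching rules.
3. Prove Wenzl's two-variable dimension formula.
4. Specialize the idempotents to a root of unity, with a separate argument at a hook where this fails.
5. Deduce modularity from sliding and killing lemmas and the nonvanishing of the global dimension.

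The other established route uses tilting modules for quantum groups [AP], together with an identification with the skein category (see [TuW]).

The proof below constructs no Young idempotents and uses neither the generic algebras nor quantum groups. Its main observation is Step 1 of Section 4. Given the trace of one resolvent, that step yields semisimplicity, multiplicity one, dimensions and truncation at once. The same trace separates the rows of $S$, which replaces stage 5. The case $|T_\lambda|=4$ of (d) answers the open problem in [BB, §4.2]: in their notation, $m_\lambda=1$ always. Their further results on refinements and on comparison with quantum groups are not treated here.

Several ideas are borrowed. Splitting off old summands comes from Jones's basic construction, as used in [We]. Lemma 1 is the $q$-version of a recursion of Nazarov [Na]; see [BB2, SW]. Formula (7) is of Perelomov–Popov type. Steps 2 and 3 follow Okounkov–Vershik [OV], whose method was applied to semisimple BMW algebras in [IO, Mi]. Everything we need from these sources is proved below.

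### Results used without proof

Besides the graphical calculus of ribbon categories, we use three facts.

**(K1)** $\operatorname{End}_{\mathcal K}(\mathbf 1)=\Bbbk$. This is the existence of the Kauffman polynomial [Ka].

**(K2)** The algebras $\mathcal K_m=\operatorname{End}_{\mathcal K}(V^{\otimes m})$ satisfy $\mathcal K_1=\Bbbk$ and
$$\mathcal K_{m+1}=\mathcal K_m+\mathcal K_mg_m\mathcal K_m+\mathcal K_me_m\mathcal K_m .$$
This elementary spanning statement holds for all parameters [BW, §3; MW]. It implies that morphism spaces are finite-dimensional.

**(Br)** Over an algebraically closed field of characteristic zero, consider the simple objects $X$ of a pre-modular category with $S_{XY}=\dim X\dim Y$ for all simple $Y$. A modularization $F$ exists if and only if they are all transparent, with twist 1 and dimension in $\mathbb N$. If they form a group $T$, then $\operatorname{Hom}(FX,FY)=\bigoplus_{t\in T}\operatorname{Hom}(X,t\otimes Y)$, and composition and tensor product respect this grading [Br, Cor. 3.5 and §4].

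Parts (a)–(c) do not use (Br).

## 2. The rational function

For an object $L$, let $x_L\in\operatorname{End}(L\otimes V)$ be $\alpha$ times the double braiding:
$$x_L=\theta_{L\otimes V}(\theta_L^{-1}\otimes1).$$
It is invertible and natural in $L$. If $L$ is simple, $x_L$ acts on a simple summand $M$ by $\theta_M/\theta_L$.

On $L\otimes V\otimes V$, put $x_1=x_L\otimes1$ and $x_2=x_{L\otimes V}$, and let $g,e$ act on the last two factors. The ribbon axioms give
$$x_2=gx_1g,\qquad x_1x_2=x_2x_1,\qquad x_1x_2e=e=ex_1x_2,$$
and $x_1x_2$ commutes with $g$. The skein relation then gives
$$x_2g-gx_1=zx_2(1-e),\qquad gx_2-x_1g=z(1-e)x_2.\tag{1}$$

Write $\operatorname{ptr}$ for closing the last strand. We have $\operatorname{ptr}g=\alpha$, $\operatorname{ptr}e=1$ and $eg^{-1}=\alpha e$. For an indeterminate $u$, put
$$\langle a\rangle=\frac a{u-a},\qquad [a]=\frac{au-1}{u-a},$$
so that $[a^{-1}]=[a]^{-1}$. For simple $L$, define elements of $\Bbbk(u)$ by
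$$w_L=\operatorname{ptr}\langle x_L\rangle,\qquad \Phi_L=\alpha+zw_L-\frac z{u^2-1}.\tag{2}$$
Since $x_{\mathbf 1}=\alpha$, we find
$$\Phi_{\mathbf1}=\psi\,[\alpha],\qquad\text{where}\quad \psi=1+\frac{zu}{u^2-1}=\frac{(u-s^{-1})(u+s)}{u^2-1}.$$

**Lemma 1.** If $L$ is simple and $x_L$ acts by $a$ on a simple summand $M$ of $L\otimes V$, then
$$\Phi_M=\Phi_L\,\frac{[qa]\,[a/q]}{[a]^2}.\tag{3}$$

*Proof.* Put $r_i=\langle x_i\rangle$, $\bar r=\langle x_1^{-1}\rangle$, $A=\alpha+zw_L$ and $A'=\alpha+z\operatorname{ptr}r_2$. Then
$$r_2e=\bar re,\qquad er_2=e\bar r,\qquad er_1e=w_Le,\qquad \operatorname{ptr}(g^{-1}r_1g)=w_L .$$
In the last identity, the open $V$-strand slides off the closed one. Clearing denominators and using $x_2=gx_1g$, we get
$$g^{-1}r_2-r_1g=zr_1(1-e)r_2,\qquad r_2g^{-1}-gr_1=zr_2(1-e)r_1.\tag{4}$$
Multiply the first equation on the left by $e$. Apply $\operatorname{ptr}$ to the second and use the skein relation. The results are
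$$er_1g=e\bar r(A-zr_1),\qquad \operatorname{ptr}\bigl((1+r_2)g\bigr)=(1+r_1)(A'-z\bar r).$$
Next multiply the second equation of (4) on the right by $g$ and use the skein relation:
$$r_2-g^{-1}r_1g=z(1+r_2)(1-e)r_1g=zr_1(1+r_2)g-z(1+\bar r)er_1g .$$
Applying $z\operatorname{ptr}$ gives
$$A'-A=z^2r_1(1+r_1)(A'-z\bar r)-z^2\bar r(1+\bar r)(A-zr_1).$$
Since $1+r_1+\bar r=(u^2-1)r_1\bar r$, this equation also holds with both $A$ and $A'$ replaced by $z/(u^2-1)$. Subtract the two equations and restrict to $M$:
$$\bigl(1-z^2r_1(1+r_1)\bigr)\Phi_M=\bigl(1-z^2\bar r(1+\bar r)\bigr)\Phi_L .$$
The factor on the left is $(u-qa)(u-a/q)/(u-a)^2$. The factor on the right is the same with $a^{-1}$ in place of $a$. This is (3). ∎

## 3. Partial fractions

This section concerns only the graph. For $\lambda\in R$,
$$0\le \tfrac N2-n\le\ell_n<\dots<\ell_1\le\tfrac l2-\bigl(\tfrac K2-k\bigr)\le\tfrac l2 .$$
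Outside column type $D$, the tables give $\sigma^l=1$ in row type $C$ and $\sigma^l=-1$ otherwise. So in every column type,
$$f(l-t)=-f(t)\ \text{ in row type }C,\qquad f(l-t)=f(t)\ \text{ otherwise}.\tag{5}$$

It follows that $\Delta(\lambda)\ne0$. Indeed, the factors indexed by $i<j$ are nonzero because $0<\ell_i\pm\ell_j<l$. A zero of $f(\ell_i)$ would force $q^{2\ell_i}=1$ with $\ell_i>0$, hence $2\ell_i=l$. But then the row type is $D$, so $\sigma^{2\ell_i}=-1$ and $f(\ell_i)\neq0$. Thus $d$ is well defined and nowhere zero.

Let $\epsilon_i$ denote the $i$th unit vector. The edges leaving $R$ from $\lambda$ are:

| type | condition | other end |
|---|---|---|
| column $B$ | $\lambda_n>0$ | $\tau_c\lambda$ |
| column $D$ | $\lambda_n=1$ | $\tau_c(\lambda-\epsilon_n)$ |
| row $B$ | $\lambda_1=k$ | $\lambda+\epsilon_1=\tau_r\lambda$ |
| row $D$ | $\lambda_1=k>\lambda_2$ | $\lambda+\epsilon_1=\tau_r(\lambda-\epsilon_1)$ |

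Put $y_i=\alpha sq^{\lambda_i-i}=\pm s^{2\ell_i}$, with the sign from the column table. Adding a box in row $i$ has label $sy_i$, and removing one has label $s/y_i$. For $\lambda\in R$, define
$$P_\lambda(v)=\prod_{i=1}^n(v+v^{-1}-y_i-y_i^{-1}),\qquad
\Phi_\lambda=\psi\,[\beta]\prod_{i=1}^n\frac{[sy_i]}{[y_i/s]}=\psi\,[\beta]\,\frac{P_\lambda(su)}{P_\lambda(u/s)} .$$
Extend $\Phi_\lambda$ to $\Gamma$ by $T$-invariance, and define $w_\lambda$ from $\Phi_\lambda$ as in (2).

**Lemma 2.**

(i) $\Phi_\emptyset=\psi[\alpha]$, and the recursion (3) holds along every edge, with $a$ its label.

(ii) For every vertex $\lambda$,
$$d(\lambda)\,w_\lambda=\sum_{\mu\sim\lambda}d(\mu)\,\langle a(\lambda,\mu)\rangle.\tag{6}$$

(iii) $\Phi_\lambda=\Phi_\mu$ only if $\mu\in T\lambda$.

*Proof.* (i) For $\emptyset$ the product telescopes to $[\alpha]/[\beta]$. Adding a box within $R$ replaces one $y_i$ by $qy_i$, which gives (3). Reversing an edge inverts the factor in (3). By the table, every other edge is a $T$-translate of an edge in $R$ or of one of the type $B$ edges. The latter join two vertices of one orbit and have label $\pm1$, for which the factor is 1.

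(ii) We may assume $\lambda\in R$. We first show that
$$w_\lambda=\sum_{i,\pm}\frac{\Delta(\lambda\pm\epsilon_i)}{\Delta(\lambda)}\,\langle sy_i^{\pm1}\rangle+\begin{cases}\langle\beta\rangle&\text{in column type }B,\\0&\text{otherwise.}\end{cases}\tag{7}$$
Treat the $y_i$ as indeterminates and expand $w_\lambda$ in partial fractions. It vanishes at infinity, since $\beta q^n=\alpha$. The factor $[\beta]$ is constant in type $B$, and otherwise its pole is cancelled by a zero of $\psi$.

At $u_0=\pm1$ we have $P_\lambda(su_0)=P_\lambda(u_0/s)$. The value of $[\beta]$ there is $-u_0$, unless $\beta=u_0$, when it is $u_0$. So the poles at $\pm1$ cancel in $w_\lambda$, except for the term $\langle\beta\rangle$ in type $B$.

The remaining poles $sy_i^{\pm1}$ are simple. For $y=y_i^{\pm1}$, taking the residue shows that $\langle sy\rangle$ has coefficient
$$\frac{(qy-1)(\beta sy-1)}{s(y-1)(sy-\beta)}\ \prod_{j\ne i}\frac{qy+(qy)^{-1}-y_j-y_j^{-1}}{y+y^{-1}-y_j-y_j^{-1}} .$$
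In column types $C$, $B_\pm$, $D$ the first factor reduces to
$$-\frac{q^2y^2-1}{q(y^2-1)},\qquad \pm\frac{qy-1}{s(y-1)},\qquad 1 .$$
Now substitute the actual $y_i$. No denominator vanishes, since $\Delta(\lambda)\neq0$, and the first factor becomes $f(\ell_i\pm1)/f(\ell_i)$. This proves (7).

Compare (7) with (6). A term in which two $\ell_i$ collide vanishes. The terms with $\lambda\pm\epsilon_i\in R$ match the edges inside $R$, apart from the doubling in column type $D$. The rest is accounted for as follows.

- *Column $C$.* If $\lambda_n=0$, the term $\lambda-\epsilon_n$ vanishes because $f(0)=0$.
- *Column $B$.* If $\lambda_n=0$, the term $\lambda-\epsilon_n$ cancels $\langle\beta\rangle$ because $f$ is odd. Otherwise $\langle\beta\rangle$ is the edge to $\tau_c\lambda$.
- *Column $D$.* If $\lambda_n=0$, the two terms $\lambda\pm\epsilon_n$ are equal, which gives the doubling of $d(\lambda+\epsilon_n)$. If $\lambda_n=1$, the term $\lambda-\epsilon_n$ is shared equally by the edges to $\lambda-\epsilon_n$ and $\tau_c(\lambda-\epsilon_n)$.
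- *The term $\lambda+\epsilon_1$ when $\lambda_1=k$.* Apply $t\mapsto l-t$ to $\ell_1+1$ and use (5). In row types $C,B,D$, this shows that $\Delta(\lambda+\epsilon_1)$ equals $0$, $\Delta(\lambda)$, $\Delta(\lambda-\epsilon_1)$ respectively, as the table requires.

(iii) Suppose $\lambda,\mu\in R$ and $\Phi_\lambda=\Phi_\mu$. Then $Q=P_\lambda/P_\mu$ satisfies $Q(qv)=Q(v)$ and $Q(0)=Q(\infty)=1$. Its zeros and poles lie in one coset of $q^{\mathbb Z}$. Its order is constant on that coset and sums to zero, so $Q=1$. Finally, $P_\lambda$ determines the $\ell_i\in[0,l/2]$. ∎

**Lemma 3.** The multiset of labels on an upward path from $\emptyset$ determines its endpoint. In particular, the upward edges at a vertex have distinct labels. If $a,b$ label two different upward edges into one vertex, then $b/a\notin\{1,q,q^{-1}\}$.

*Proof.* A diagram in $\Gamma$ satisfies $\lambda_1+\lambda'_1\le l$. So if it is nonempty, its contents fill an interval of fewer than $l$ integers containing 0. They can therefore be recovered, with multiplicities, from their residues modulo $l$, and they determine the diagram. Paths to $*$ are distinguished by using all $l$ residues. Finally, the contents of two removable boxes differ by at least 2 and at most $l-2$. ∎

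## 4. The induction: proof of (a)

The trace pairing on $\mathcal C$ is nondegenerate. So if $L$ is simple, composition pairs $\operatorname{Hom}(X,L)$ perfectly with $\operatorname{Hom}(L,X)$. Dual bases give a splitting
$$X\cong L^{\oplus r}\oplus X',\qquad \operatorname{Hom}(L,X')=0=\operatorname{Hom}(X',L).\tag{8}$$
In particular, $\operatorname{End}X$ induces every linear operator on $\operatorname{Hom}(L,X)$.

Start with $L_\emptyset=\mathbf1$. Suppose we have pairwise non-isomorphic simple objects $L_\lambda$ of dimension $d(\lambda)$ for $|\lambda|\le m$. Suppose also that for $|\lambda|<m$,
$$L_\lambda\otimes V\cong\bigoplus_{\mu\sim\lambda}L_\mu,\qquad x_{L_\lambda}\text{ acting on }L_\mu\text{ by }a(\lambda,\mu).\tag{9}$$
Then $L_\lambda$ is a summand of $V^{\otimes|\lambda|}$, and for $j\le m$ the object $V^{\otimes j}$ is a sum of objects $L_\lambda$ with $|\lambda|\le j$. Lemmas 1 and 2(i) give $w_{L_\lambda}=w_\lambda$.

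Let $|\lambda|=m$ and $x=x_{L_\lambda}$. The space $\operatorname{Hom}(L_\kappa,L_\lambda\otimes V)\cong\operatorname{Hom}(L_\kappa\otimes V,L_\lambda)$ is given by (9) if $|\kappa|<m$, and vanishes by parity if $|\kappa|=m$. Hence, by (8),
$$L_\lambda\otimes V\cong Y\oplus\bigoplus_{\kappa\sim\lambda,\ |\kappa|=m-1}L_\kappa,$$
where $Y$ is *new*: it has no nonzero morphisms to or from any $V^{\otimes j}$ with $j\le m$. On $L_\kappa$, the operator $x$ is $\theta_{L_\kappa}/\theta_{L_\lambda}=a(\lambda,\kappa)$. Subtracting these terms from (6) leaves
$$\operatorname{tr}_Y\langle x\rangle=\sum_{\mu\sim\lambda,\ |\mu|=m+1}d(\mu)\,\langle a(\lambda,\mu)\rangle.\tag{10}$$

**Step 1: $\operatorname{End}Y=\Bbbk[x]$, and $Y$ has one simple summand for each upward edge.**

Apply (K2) and decompose $V^{\otimes(m-1)}$ into simple objects. The terms containing $e_m$ factor through $V^{\otimes(m-1)}$, so they vanish on $Y$. Thus $\operatorname{End}Y$ is spanned by 1 and the restrictions of the morphisms
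$$G=(p\otimes1)(1_{L_\kappa}\otimes g)(i\otimes1).$$
Here $\kappa$ is a lower neighbour of $\lambda$, and $i,p$ are the inclusion and projection of the unique summand $L_\lambda$ of $L_\kappa\otimes V$. (For $m=0$ there are no such terms.)

Compose the first relation in (1) with $p\otimes1$ and $i\otimes1$. On $Y$ this gives
$$\bigl(x-a(\kappa,\lambda)\bigr)\,G=zx .$$
The right side is invertible. So $x-a(\kappa,\lambda)$ is invertible in the finite-dimensional algebra $\operatorname{End}Y$, and $G$ is a polynomial in $x$. Hence $\operatorname{End}Y=\Bbbk[x]$.

By nondegeneracy, a polynomial $\varphi(x)$ is zero on $Y$ exactly when $\operatorname{tr}_Y(\varphi(x)x^j)=0$ for all $j\ge1$. Expanding (10) at infinity, this condition reads
$$\sum_\mu d(\mu)\,\varphi\bigl(a(\lambda,\mu)\bigr)\,a(\lambda,\mu)^j=0\qquad(j\ge1).$$
The labels are distinct and nonzero, and $d(\mu)\ne0$. So the condition says that $\varphi$ vanishes at every label. Therefore $\operatorname{End}Y\cong\prod_\mu\Bbbk$, and
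$$Y=\bigoplus_\mu M_{\lambda\mu}$$
with $M_{\lambda\mu}$ simple and $x=a(\lambda,\mu)$ on it. By (10), $\dim M_{\lambda\mu}=d(\mu)$.

**Step 2: the object $M=M_{\lambda\mu}$ determines $\mu$.**

On $H=\operatorname{Hom}(M,V^{\otimes(m+1)})$ all the $e_i$ act by zero. Let $x_i=x_{V^{\otimes(i-1)}}\otimes1$. The crossing $g_i$ commutes with $x_ix_{i+1}$ and with $x_j$ for $j\ne i,i+1$. By (1), it also commutes with $x_i+x_{i+1}$ on $H$.

So $\prod_{i=1}^{m+1}(u-x_i)$ commutes with $\mathcal K_{m+1}$ on $H$, and is a scalar by (8). Evaluate it on the embedding of $M$ given by an upward path through $\lambda$ to $\mu$. The scalar is $\prod(u-a_i)$, where the $a_i$ are the labels of that path. Lemma 3 now recovers $\mu$.

**Step 3: $M_{\lambda\mu}$ does not depend on $\lambda$.**

Let $\nu\neq\lambda$ be another lower neighbour of $\mu$, and put $\kappa=\lambda\cap\nu$. If $\kappa\to\lambda\to\mu$ has labels $(a,b)$, then $\kappa\to\nu\to\mu$ has labels $(b,a)$. The first path gives an embedding $v:M\to L_\kappa\otimes V\otimes V$ with $x_1v=av$, $x_2v=bv$ and $ev=0$. Put
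$$v'=gv-\frac{zb}{b-a}\,v .$$
By (1), $x_2v'=av'$. Since $x_1x_2$ commutes with $g$, also $x_1v'=bv'$.

If $v'=0$, the skein relation forces $zb/(b-a)\in\{s,-s^{-1}\}$, that is, $b/a=q^{\pm1}$. Lemma 3 excludes this, so $v'\ne0$.

The $b$-eigenspace in $L_\kappa\otimes V$ consists of $L_\nu$ and possibly some summands of size $m-2$. The latter contribute nothing to $v'$, because $M$ is new. So $v'$ embeds $M$ in $L_\nu\otimes V$ with eigenvalue $a$, and $M\cong M_{\nu\mu}$.

Setting $L_\mu=M_{\lambda\mu}$ completes the induction. Every tensor power of $V$, and hence every object of $\mathcal C$, is a direct sum of objects $L_\lambda$. Since $\Gamma$ is finite, (a) follows. ∎

## 5. Transparency and modularity: proof of (b) and (c)

A meridian coloured by $X$ acts on $L_\lambda$ by a scalar $\chi_\lambda(X)$. This defines a character of the Grothendieck ring, with $\chi_\lambda(L_\mu)=S_{\lambda\mu}/d(\lambda)$.

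The coefficient $\operatorname{ptr}(x_L^j)$ of $u^{-j}$ in $w_L$ is $\alpha^j$ times the strand $L$ surrounded by a fixed knot in a solid torus. Cut that knot along a meridian disc and decompose the resulting tensor power of $V$ into simple objects. The knot becomes a linear combination of coloured meridians, with coefficients independent of $L$. So $\chi_\lambda$ determines $w_\lambda$, and Lemma 2(iii) gives
$$\chi_\lambda=\chi_\mu\ \Longrightarrow\ \mu\in T\lambda.\tag{11}$$

In type $CC$, the group $T$ is trivial. The characters $\chi_\lambda$ are then distinct, hence linearly independent, so $S$ is invertible. This proves (c).

If $L_\lambda$ is transparent, then $\chi_\lambda=\chi_\emptyset$, so $\lambda\in T\emptyset$. Conversely, let $E=L_{t\emptyset}$. The only edge from $t\emptyset$ has label $\alpha$, so the double braiding of $E$ with $V$ is trivial. Since $V$ generates $\mathcal C$, the object $E$ is transparent. Its dimension is $d(\emptyset)=1$.

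We prove $E\otimes L_\mu\cong L_{t\mu}$ by induction on $|\mu|$. Let $\lambda$ be a lower neighbour of $\mu$ and let $a=a(\lambda,\mu)$. Transparency gives $x_{E\otimes L_\lambda}=1_E\otimes x_{L_\lambda}$. Compare the $a$-eigenspaces in $E\otimes L_\lambda\otimes V\cong L_{t\lambda}\otimes V$:
$$(E\otimes L_\mu)\oplus\bigoplus_\kappa E\otimes L_\kappa\ \cong\ L_{t\mu}\oplus\bigoplus_\kappa L_{t\kappa}.$$
Here $\kappa$ runs over the lower neighbours of $\lambda$ with $a(\lambda,\kappa)=a$. These terms cancel by induction.

Finally, by (9), the twist of $L_\lambda$ is the product of the labels along a path from $\emptyset$. For $(1^N)$ and $(K)$ this product is $(\alpha s^{1-N})^N$ and $(\alpha s^{K-1})^K$ respectively. Each is $-1$ in type $B_-$ and $1$ in types $B_+$ and $D$. This proves (b). ∎

## 6. Modularization and Verlinde formulas

**Proof of (d).** By (11), the objects tested in (Br) are exactly the $L_{t\emptyset}$. So the criterion for modularizability follows from (b).

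By (Br), objects in one orbit have isomorphic images, and the images of different orbits share no summand. The semisimple algebra $\operatorname{End}FL_\lambda$ is graded by $T_\lambda$, with one-dimensional components. Each component is spanned by an isomorphism, which we normalize to have square 1. In degree $t\ne1$ it has trace zero, because $\operatorname{Hom}(\mathbf1,L_{t\emptyset})=0$.

If the algebra is commutative, it is therefore the group algebra of $T_\lambda$, and $FL_\lambda$ is a sum of $|T_\lambda|$ distinct simple objects of dimension $d(\lambda)/|T_\lambda|$. This settles $|T_\lambda|\le2$.

Let $|T_\lambda|=4$, so that the type is $DD$. The algebra is either commutative or $M_2(\Bbbk)$. First take the full rectangle $\lambda=(k^n)$. Its numbers $\ell_i$ are obtained from those of $\emptyset$ by $t\mapsto l/2-t$. Since $s^l=-1$, we get $\Delta(\lambda)=\pm\Delta(\emptyset)$ and $d(\lambda)=\pm2$. Commutativity would give an object of dimension $\pm\frac12$. But dimensions are algebraic integers, being values of a character of the Grothendieck ring. So the algebra is $M_2(\Bbbk)$.

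Any other $\lambda\in R$ with $|T_\lambda|=4$ has an upper neighbour $\mu\in R$, also fixed by $T$. By downward induction, $FL_\mu\cong X\oplus X$, so all multiplicities in $F(L_\mu\otimes V)$ are even. Now $L_\lambda$ occurs once in $L_\mu\otimes V$, and its orbit is $\{\lambda\}$. Hence all multiplicities in $FL_\lambda$ are even, and the algebra is again $M_2(\Bbbk)$. ∎

**Proof of (e).** Put $Z_h=\sum_X(\dim X)^{2-2h}$, summed over the simple objects of the modularization. The Verlinde dimension is $Z_0^{h-1}Z_h$. By (d),
$$Z_h=\sum_{\lambda\in R}c_\lambda(h)\bigl(\Delta(\lambda)/\Delta(\emptyset)\bigr)^{2-2h}.$$
So it suffices to prove $\sum_{\lambda\in R}c_\lambda(0)\Delta(\lambda)^2=(\varepsilon l)^n$.

Let $W=2^nn!$, halved in column type $D$. We sum $\Delta^2$ over all $(\ell_i)\in\bigl((N/2+\mathbb Z)/l\mathbb Z\bigr)^n$ in two ways.

First, $\Delta^2$ is invariant under permutations and sign changes, and the orbits on which it is nonzero are those of the $\lambda\in R$. If $j$ of the $\ell_i$ lie in $\{0,l/2\}$, the orbit has $2^{n-j}n!=Wc_\lambda(0)$ elements. So the sum is $W\sum_\lambda c_\lambda(0)\Delta(\lambda)^2$.

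Second, Vandermonde's formula gives
$$\Delta=\pm\det\bigl(y_i^{N/2-j}+\varepsilon\, y_i^{\,j-N/2}\bigr)_{i,j\le n},$$
with the last column halved in type $D$. This determinant is a signed sum of $W$ distinct monomials, and inverting all the $y_i$ multiplies it by $\varepsilon^n$. So $\Delta^2$ has constant term $\varepsilon^nW$. Its exponents are integers of absolute value at most $N-2<l$, and each $y_i$ runs over a coset of $q^{\mathbb Z}$. Only the constant term survives summation, so the sum is $W(\varepsilon l)^n$. ∎

## 7. The cases $N=2$ and $K=2$

These cases are $D^{1,k}$, $D^{n,1}$, $BD^{\pm n,1}$ and their level-rank partners. They belong to the infinite group O(2); compare [Bi] for the Brauer category.

**Proposition.** Let $\Bbbk=\mathbb C$, and suppose $N=2$ or $K=2$. No finite set of simple objects of $\mathcal C$ decomposes all the $V^{\otimes m}$, so pre-modularity fails. If neither type is $B_-$, there is nevertheless a dominant ribbon functor from $\mathcal C$ to a modular category with $l$ simple objects, all of dimension 1.

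*Proof.* By level-rank duality, assume $N=2$, so that $\alpha=s$. Let $\mathcal P$ be the category of finite-dimensional $\mathbb Z/2l$-graded vector spaces. Give it the braiding $s^{ij}$ times the flip in degrees $i,j$, and the twist $s^{j^2}$.

Send $V$ to the span of vectors $v_{\pm1}$ of degrees $\pm1$. Send the cup to $v_1\otimes v_{-1}+v_{-1}\otimes v_1$, and the cap to its transpose. The twist is $s$ and the dimension is 2. Both $g-g^{-1}$ and $z(1-e)$ send $v_i\otimes v_j$ to $ij\,z\,v_j\otimes v_i$. So this defines a dominant ribbon functor $\mathcal K\to\mathcal P$.

Traces become ordinary traces, and the image is closed under Hermitian adjoints. Hence the kernel is exactly the negligible ideal, and we obtain a faithful functor on $\mathcal C$. Morphisms in the image preserve the integer sum of the indices, so $\dim\operatorname{End}_{\mathcal C}V^{\otimes m}\le\binom{2m}m$.

Suppose that $V^{\otimes m}\cong\bigoplus_iX_i^{\oplus m_i}$ for a fixed finite set of simple objects $X_i$. The Cauchy–Schwarz inequality gives
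$$4^m=\Bigl|\sum_i m_i\dim X_i\Bigr|^2\le\binom{2m}m\sum_i|\dim X_i|^2,$$
which is false for large $m$.

In $\mathcal P$ we have $S_{ij}=q^{ij}$, so the objects tested in (Br) have degrees $0$ and $l$. They are transparent. The twist $s^{l^2}$ is 1 unless the row type is $B_-$. In the remaining cases, compose with the modularization of $\mathcal P$. ∎

These are the U(1) theories that [BB] associates with these parameters. Their Verlinde dimension is $l^h$, in agreement with (e). Thus all four series of modular categories exist for all $n,k\ge1$.
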